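\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath}

\newtheorem*{theorem}{Theorem}
\newtheorem*{definition}{Definition}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{A sigma-delta construction of polynomials with restricted coefficients and many real roots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jacob and Nazarov proved that for every balanced sequence of uniformly bounded closed sets $E_k\subset\R$, one can find in polynomial time a polynomial $1+\sum_{k=1}^n\eps_kx^k$, $\eps_k\in E_k$, that has $r$ distinct roots in $[0,1]$ and degree $n=O(r^2)$. We give a short proof of this theorem using only elementary real analysis. The coefficients come from one greedy scalar recurrence, which makes the polynomial follow an exponentially small sine wave on an interval near $1$. The bound for the running time improves from $\wt O(r^5)$ to $\wt O(r^4)$.
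\end{abstract}

\section{Acknowledgements}
\label{acknowledgements}

This note has two debts. The theorem and the balance condition belong to Jacob and Nazarov \cite{JN}. So does the idea of keeping a slightly perturbed walk bounded by using the extreme elements of $E_k$ as its steps; Lemma \ref{bounded} below is a shortened form of their argument. The polynomial $F$ of Lemma \ref{filter} and its use in a feedback recurrence come from G\"unt\"urk's work on sigma-delta quantization \cite{G1,G2} (see also \cite{DGK}). Our contribution is to combine these ideas and to obtain the roots by approximating an explicit oscillating function.

\section{Introduction}
\label{intro}

Let $A>0$ and let $\mathcal E=(E_k)_{k\ge1}$ be a sequence of non-empty closed subsets of $[-A,A]$. Write $\mathcal P(\mathcal E)$ for the family of polynomials
$$
P_n(x)=1+\sum_{k=1}^n\eps_kx^k,\qquad \eps_k\in E_k\,.
$$
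The basic examples are the Littlewood polynomials, for which $E_k=\{-1,1\}$, and the Newman polynomials in the variable $-x$, for which $E_k=\{0,(-1)^k\}$. How large must $n$ be before some $P_n$ has $r$ distinct roots in $[0,1]$?

One always has $r\le C(A)\sqrt n$; see Borwein, Erd\'elyi, and K\'os \cite{BEK}, or the appendix of \cite{JN}. In the other direction, Erd\'elyi \cite{E1} obtained $cn^{1/4}$ roots with coefficients in $\{-1,0,1\}$. Jacob and Nazarov \cite{JN} then reached the sharp order $\sqrt n$ for a wide class of sequences $\mathcal E$. For the coefficients $\{-1,0,1\}$ and their weighted versions, there is also a short pigeonhole proof, written by Erd\'elyi \cite{E2} after an outline of Nazarov. It relies on the Jensen estimate of \cite{JN} and gives no efficient algorithm. Since it takes the difference of two polynomials, it does not cover the Littlewood or Newman families.

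Some hypothesis on $\mathcal E$ is needed: if, say, all $E_k\subset[0,A]$, there are no roots in $[0,1]$ at all. The one used in \cite{JN} asks that every block of a fixed length allow a definite push in either direction.

\begin{definition}
Let $M\in\mathbb N$ and $a>0$. The sequence $\mathcal E$ is {\em balanced} with parameters $M,a$ if every set $I$ of $M$ consecutive positive integers satisfies
$$
\sum_{k\in I}\min E_k\le -a\qquad\text{and}\qquad\sum_{k\in I}\max E_k\ge a\,.
$$
\end{definition}

Both basic examples satisfy this condition with $M=2$, $a=1$. It is shown in \cite{JN} that for a periodic sequence that is not balanced, the number of roots in $[0,1]$ stays bounded. Our aim is a simple proof of the main result of that paper.

\begin{theorem}[Jacob and Nazarov]
Let $\mathcal E$ be a sequence of closed subsets of $[-A,A]$ that is balanced with parameters $M,a$, and let $r\in\mathbb N$. Then some $P_n\in\mathcal P(\mathcal E)$ with $n\le C(A,a,M)r^2$ has at least $r$ distinct roots in $[0,1]$. An explicit algorithm finds such a $P_n$ in time polynomial\,\footnote{We obtain $\wt O(r^4)$ bit operations for fixed $A,a,M$, where $\wt O$ hides powers of $\log r$. The bound in \cite{JN} is $\wt O(r^5)$.} in $r$.
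\end{theorem}

The only earlier proof of the full statement known to us is the original one. It builds a weighted power series with prescribed zeros, using contour integrals of Blaschke products and a trap for a multidimensional dynamical system. To show that the truncated polynomial changes sign often, it bounds the average of $\log|P_n|$ from below by means of harmonic measure.

We prescribe non-zero values instead of zeros. For an integer $m\asymp r$, we find $L\asymp m$, $n\asymp m^2$, and $P_n\in\mathcal P(\mathcal E)$ such that
$$
P_n(x)=3^{-m}\sin(mx^L)+O(m4^{-m})\qquad\text{for } e^{-2/L}\le x\le e^{-1/L}\,.
$$
The sign changes can be read off this formula, so no lower bound has to be proved separately. Approximation of this quality was first obtained by G\"unt\"urk \cite{G2} for $E_k=\{-1,1\}$. He showed that every power series with coefficients in $[-\mu,\mu]$, $\mu<1$, differs from some power series with coefficients $\pm1$ by $O(e^{-c/(1-x)})$ as $x\uparrow1$. We prove from scratch the version needed for balanced sequences. The most advanced tool in the proof is the remainder formula for Lagrange interpolation.

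Section \ref{roots} deduces the existence part of the theorem from an approximation statement. Section \ref{sparse} introduces a polynomial that is close to $1-x$ in its coefficients but exponentially small near $1$. Section \ref{greedy} uses it to prove the approximation statement. Section \ref{algorithm} deals with rounding and the running time.

\section{Roots from a sine wave}
\label{roots}

From now on, $\mathcal E$ is as in the theorem. Define the constants
$$
B=1+MA+a,\qquad N=\left\lceil\frac{32MB}{a}\right\rceil,\qquad K=2B+16AN\,,
$$
and note that $N\ge32$. The only free parameter will be $m\in\mathbb N$. Put
$$
L=8Nm,\qquad n=2mL=16Nm^2,\qquad J=[e^{-2/L},e^{-1/L}]\subset(0,1)\,.
$$
Since $1-e^{-t}\ge t/2$ for $0\le t\le1$, every $x=e^{-t}\in J$ satisfies
\begin{equation}
\frac1{1-x}\le\frac2t\le2L=16Nm\,.
\label{geom}
\end{equation}
The function to be approximated is
$$
g(x)=3^{-m}\sin(mx^L)=\sum_{k=1}^\infty g_kx^k\,.
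$$
Its non-zero coefficients are $g_{iL}=(-1)^{(i-1)/2}\,3^{-m}m^i/i!$ with $i$ odd, so $|g_k|\le(e/3)^m$ for all $k$.

\begin{lemma}
\label{sine}
If $m\ge14(r+1)$ and a real polynomial $P$ satisfies $|P-g|<3^{-m}$ on $J$, then $P$ has at least $r$ distinct roots in $J$.
\end{lemma}

\begin{proof}
As $x$ runs over $J$, the quantity $mx^L$ increases through an interval of length $m(e^{-1}-e^{-2})>\pi m/14\ge\pi(r+1)$. Hence there are $r+1$ successive points of $J$ at which $g$ takes the values $3^{-m}$ and $-3^{-m}$ alternately. At these points $P$ has the same sign as $g$, so it has a root strictly between any two neighboring ones.
\end{proof}

The next two sections establish the following approximation statement.

\begin{proposition}
Let $m\in\mathbb N$ and let $f(x)=\sum_{k=1}^\infty f_kx^k$ have real coefficients with $|f_k|\le\frac a{2M}$. Then there is $P_n\in\mathcal P(\mathcal E)$, $n=16Nm^2$, such that
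$$
|P_n-f|\le Km4^{-m}\quad\text{on }J\,.
$$
\end{proposition}

To deduce the existence part of the theorem, choose $m_0=m_0(A,a,M)\in\mathbb N$ so that
$$
(e/3)^m+4^{-m}\le\frac a{2M}\quad\text{and}\quad(K+16N)m4^{-m}<3^{-m}\qquad\text{for all }m\ge m_0\,,
$$
and take $m=\max(m_0,14(r+1))$. Then $n=16Nm^2\le C(A,a,M)r^2$. We could apply the proposition to $f=g$. To leave room for rounding errors later, we allow any real series $f=\sum_{k\ge1}f_kx^k$ with
\begin{equation}
|f_k-g_k|\le4^{-m}\qquad\text{for all }k\ge1\,.
\label{room}
\end{equation}
Such an $f$ has $|f_k|\le\frac a{2M}$. By \eqref{geom}, the polynomial that the proposition gives for it satisfies
$$
|P_n(x)-g(x)|\le Km4^{-m}+\frac{4^{-m}}{1-x}\le(K+16N)m4^{-m}<3^{-m},\qquad x\in J\,.
$$
By Lemma \ref{sine}, it has at least $r$ distinct roots in $J$.

\section{G\"unt\"urk's polynomial}
\label{sparse}

For $j=0,\dots,m$, put
$$
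p_j=1+Nj^2,\qquad d_j=\prod_{\substack{0\le i\le m\\ i\ne j}}\frac{p_i}{p_i-p_j}\,,
$$
and let $F(x)=1-\sum_{j=0}^md_jx^{p_j}$.

\begin{lemma}
\label{filter}
We have
\begin{equation}
|F(e^{-t})|\le t\,(Nmt)^m\qquad\text{for all }t>0
\label{small}
\end{equation}
and
\begin{equation}
|d_0-1|+\sum_{j=1}^m|d_j|\le\frac{16}N\,.
\label{close}
\end{equation}
\end{lemma}

\begin{proof}
The numbers $d_j$ are the values at $0$ of the Lagrange basis polynomials for the nodes $p_0,\dots,p_m$. So for every smooth $h:\R\to\R$, the interpolation remainder formula gives $\xi\in[0,p_m]$ with
\begin{equation}
h(0)-\sum_{j=0}^md_jh(p_j)=\frac{h^{(m+1)}(\xi)}{(m+1)!}\prod_{j=0}^m(-p_j)\,.
\label{lagrange}
\end{equation}
Take $h(s)=e^{-ts}$. As $p_0=1$ and $p_j\le Nj(j+1)$ for $j\ge1$, we get
$$
|F(e^{-t})|\le t^{m+1}\prod_{j=1}^m\frac{p_j}{j+1}\le t^{m+1}(Nm)^m\,,
$$
which is \eqref{small}.

Next, for $1\le j\le m$,
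$$
\prod_{i\ne j}|i^2-j^2|=\prod_{i\ne j}|i-j|\,\prod_{i\ne j}(i+j)
=j!\,(m-j)!\cdot\frac{(m+j)!}{2\cdot j!}\ge\frac{(m!)^2}2\,.
$$
Since $p_i-p_j=N(i^2-j^2)$ and $d_0>0$, it follows that
$$
\frac{|d_j|}{d_0}=\frac1{p_j}\cdot\frac{(m!)^2}{\prod_{i\ne j}|i^2-j^2|}\le\frac2{Nj^2}\,.
$$
Thus $\sigma=\sum_{j=1}^m|d_j|$ is at most $4d_0/N$. Formula \eqref{lagrange} with $h\equiv1$ shows that $|d_0-1|\le\sigma$. Therefore $\sigma\le\frac4N(1+\sigma)\le\frac4N+\frac\sigma2$, so $\sigma\le\frac8N$ and \eqref{close} follows.
\end{proof}

\section{The greedy recurrence}
\label{greedy}

Let $f$ be as in the proposition. Start with $v_0=1$ and $v_k=0$ for $k<0$. For $k=1,2,\dots$, define
\begin{equation}
\eps_k=
\begin{cases}
\min E_k,&v_{k-1}\ge0,\\
\max E_k,&v_{k-1}<0,
\end{cases}
\qquad\quad
v_k=\eps_k-f_k+\sum_{j=0}^md_jv_{k-p_j}\,.
\label{rec}
\end{equation}

\begin{lemma}
\label{bounded}
We have $|v_k|\le B$ for all $k$.
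\end{lemma}

\begin{proof}
Suppose not, and let $k\ge1$ be the first index with $|v_k|>B$. For $1\le i\le k$, the recurrence and \eqref{close} give
$$
|v_i-v_{i-1}-\eps_i|=\Bigl|(d_0-1)v_{i-1}+\sum_{j=1}^md_jv_{i-p_j}-f_i\Bigr|
\le\frac{16B}N+\frac a{2M}\le\frac aM\,.
$$
So, up to time $k$, any $M$ or fewer consecutive steps change $v_i$ by at most $MA+a=B-1$. As $v_0=1$, this forces $k>M$. It also shows that $v_{k-M},\dots,v_{k-1}$ are non-zero and have the same sign as $v_k$.

If this sign is positive, then $\eps_i=\min E_i$ for $k-M<i\le k$, and the balance condition yields
$$
0<v_k\le v_{k-M}+\sum_{i=k-M+1}^k\Bigl(\min E_i+\frac aM\Bigr)\le v_{k-M}\le B\,.
$$
If it is negative, the maxima were chosen, and in the same way $0>v_k\ge v_{k-M}\ge-B$. Both cases contradict the choice of $k$.
\end{proof}

\begin{proof}[Proof of the proposition]
By Lemma \ref{bounded}, the series $V(x)=\sum_{k\ge0}v_kx^k$ converges on $[0,1)$ and $|V(x)|\le\frac B{1-x}$. Comparing coefficients with \eqref{rec}, we see that
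$$
F(x)V(x)=1+\sum_{k=1}^\infty\eps_kx^k-f(x)\,.
$$
Let $P_n(x)=1+\sum_{k=1}^n\eps_kx^k$. For $x=e^{-t}\in J$, we have $Nmt\le\frac14$ and $x^n\le e^{-2m}\le4^{-m}$. Hence, by \eqref{small} and \eqref{geom},
\begin{align*}
|P_n(x)-f(x)|&\le|F(x)V(x)|+\sum_{k>n}|\eps_k|x^k
\le\frac{Bt+A}{1-x}\,4^{-m}\\
&\le(2B+16ANm)4^{-m}\le Km4^{-m}\,.\qedhere
\end{align*}
\end{proof}

\section{The algorithm}
\label{algorithm}

Given $r$, take $m=\max(m_0,14(r+1))$ and run \eqref{rec} with $f=g$ for $k=1,\dots,n$. That is the whole algorithm, and it remains to count bit operations. We regard $A,a,M$ as fixed and assume that $\min E_k$ and $\max E_k$ can be read to any requested number of binary digits. The output records which of the two is $\eps_k$.

Work in fixed point arithmetic with $b$ binary digits after the point. Round the numbers $d_j$, $g_k$, $\eps_k$ and each product in \eqref{rec} with error at most $2^{-b}$, and choose $\eps_k$ by the sign of the stored value $v_{k-1}$. If the stored values $v_0,\dots,v_{k-1}$ lie in $[-B,B]$, then the total error $\rho_k$ made in computing $v_k$ from them satisfies
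$$
|\rho_k|\le\bigl((m+1)(B+1)+2\bigr)2^{-b}\le4^{-m}
$$
for a suitable $b=2m+O(\log m)$. The stored values then obey \eqref{rec} {\em exactly} with $f_k=g_k-\rho_k$. Since $v_k$ depends on $f$ only through $f_1,\dots,f_k$, Lemma \ref{bounded} shows that the new stored value lies in $[-B,B]$ as well. By induction, this holds for all $k\le n$.

Setting $f_k=g_k$ for $k>n$, we conclude that the output is exactly the polynomial that Section \ref{greedy} assigns to some $f$ satisfying \eqref{room}. We saw in Section \ref{roots} that every such polynomial has at least $r$ distinct roots in $J$.

The numbers to be prepared in advance are the $m+1$ weights $d_j$ and the $m$ non-zero coefficients $g_k$ with $k\le n$. Each is a ratio of two products of $O(m)$ integers of size $O(m^2)$, so all of them can be found to $b$ digits in $\wt O(r^3)$ bit operations. The recurrence itself takes $O(nm)=O(r^3)$ additions and multiplications of numbers with $O(r)$ digits. The total cost is $O(r^5)$ with schoolbook multiplication and $\wt O(r^4)$ with fast multiplication. This completes the proof of the theorem.

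\end{document}
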